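\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\Ws}{W_\Sigma}

\title{Interactive Secure Summation with Helpers and Arbitrary Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun determined the capacity region of interactive secure summation, in total communication and in the randomness of each party, when every party has an input and any $T$ parties may collude. We remove both hypotheses: $K$ users may be assisted by helpers without inputs, and the family of coalitions is arbitrary. The cost is governed by the fractional covering number $\tau$ of the honest sets. For every collusion pattern, the optimal total randomness rate lies between $(K-2)(\tau-1)/2$ and $(K-1)(\tau-1)$. Both ends are attained, and similar bounds hold for the randomness of every set of parties. If the pattern treats the users alike, the upper bound is exact, and we find the whole tradeoff between total communication and total randomness. For thresholds $T\le K-2$ with any number of helpers we obtain the full capacity region, of which Sun's is a special case. We also solve the problem for the totals when each group of users has its own threshold. Finally, we prove that no effective exact answer exists for all patterns: even without helpers, it is undecidable whether the optimal total randomness rate is at most a given integer, and linear schemes are not optimal over any finite field.
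\end{abstract}

\section{Introduction}

In interactive secure summation, $K$ users communicate over private links so that one of them learns the sum of their inputs and no permitted coalition learns anything more. No keys are shared beforehand, so every random symbol is charged to the party that draws it. Sun~\cite{Sun} found the capacity region when any $T\le K-2$ users may collude. The optimal communication rate is $K(K-1)/(K-T)$, the optimal total randomness rate is $T(K-1)/(K-T)$, and the individual randomness rates form an explicit polyhedron. Linear schemes attain the optimal communication together with every minimal allocation of randomness.

That theorem treats all parties as equally trustworthy and gives each of them an input. Often, however, there are servers that only assist, and some coalitions are plausible while others are not. We therefore allow any number of \emph{helpers} without inputs and any \emph{collusion pattern}.

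Give each party a nonnegative weight so that the parties outside any coalition have total weight at least $1$, and let $\tau$ be the least possible total weight. In Sun's model $\tau=K/(K-T)$, so the optimal randomness rate there is $(K-1)(\tau-1)$. We prove that this expression is exact for every pattern that is symmetric in the users, however the helpers collude with each other and with the users. For all other patterns it is correct within a factor $2(K-1)/(K-2)$. The argument applies to the randomness of any set of parties, and it yields the full capacity region for thresholds with helpers.

One would most like a computable description of the region for every pattern, attained by linear schemes. We disprove this. From any matroid we build a pattern without helpers in which a protocol that meets a certain lower bound on the total randomness must contain a representation of the matroid. Both undecidability and the need for nonlinear schemes follow.

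\subsection{Related Work}

The closest work is~\cite{Sun}. Lemma~\ref{lem:basic} adapts its entropy bounds, and Section~\ref{sec:ach} is a weighted version of its scheme with suppliers, collectors and a Cauchy matrix, which is related to packed secret sharing~\cite{FY}. Its converse averages one bound over all honest sets of a given size. This loses the exact value once there are helpers, and it is not available for a general pattern.

General adversary structures in multiparty computation go back to~\cite{HM}. In secure aggregation, arbitrary collusion has been studied with correlated keys supplied in advance~\cite{LZS,LZC,LZHC}, and key generation by the users is treated in~\cite{YZWT} for thresholds. Fractional coverings also govern private information retrieval with arbitrary collusion~\cite{YLK}. For computations on single bits, randomness has been studied with helpers~\cite{GIS,DO}, on incomplete networks~\cite{BJLM}, and in terms of the number of parties that toss coins~\cite{CR}.

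The use of matroids to separate linear from nonlinear codes comes from network coding~\cite{DFZ}. Our undecidability theorem is a reduction from results of K\"uhne and Yashfe~\cite{KY} and Yashfe~\cite{Yashfe}, and it uses a theorem of Mat\'u\v s and Csirmaz~\cite{MC}. These are stated in Section~\ref{sec:undec}.

\section{Problem Statement}

Write $[n]=\{1,\dots,n\}$, $a^+=\max(a,0)$, and $t(\cS)=\sum_{v\in\cS}t_v$ for a real vector $t$. The parties are $\cV=[K+J]$, where $K\ge2$ and $J\ge0$. Those in $[K]$ are \emph{users}, the others are \emph{helpers}, and user $K$ is the \emph{destination}. Let $\kappa(\cS)$ be the number of users in $\cS$.

User $k$ has an input $W_k\in\F_q^L$, and $W_k=0$ for a helper. Each party $k$ has local randomness $Z_k\in\F_q^{L_{Z_k}}$. The users' inputs and all the $Z_k$ are uniform and mutually independent. Put $\Omega_k=(W_k,Z_k)$ and $\Ws=\sum_kW_k$.

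Any two parties share a private link. Let $\cE$ be the set of all links, $\cE[\cS]$ the links inside $\cS$, and $\cE(\cS)$ the links that meet $\cS$. A protocol has finitely many rounds. Each message has a fixed length and is a function of its sender's $\Omega_k$ and of what the sender received in earlier rounds. For $F\subseteq\cE$, let $X_F$ be all messages on the links in $F$. The protocol is \emph{linear} if all messages are $\F_q$-linear in the inputs and the randomness.

A \emph{collusion pattern} is a nonempty family of subsets of $\cV$, called \emph{coalitions}, that is closed under taking subsets. The requirements are those of~\cite{Sun}.
\begin{itemize}
\item \emph{Correctness.} $\Ws$ is a function of $(\Omega_K,X_{\cE(\{K\})})$.
\item \emph{Security.} For every coalition $\cT$,
\begin{equation}\label{eq:sec}
I(W_{[K]};X_{\cE(\cT)}\mid\Ws,\Omega_\cT)=0.
\end{equation}
If $K\notin\cT$, we require the stronger condition obtained by deleting $\Ws$ from~\eqref{eq:sec}.
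\end{itemize}

If $L_X$ is the total message length, the rates are $R_X=L_X/L$ and $R_{Z_k}=L_{Z_k}/L$. Write $R_Z(\cS)=\sum_{k\in\cS}R_{Z_k}$ and $R_Z=R_Z(\cV)$. The \emph{capacity region} $\cR$ is the closure of the set of tuples $(R_X,(R_{Z_k})_{k\in\cV})$ that dominate the rates of some correct and secure protocol. Let $R^*(\cS)$ be the infimum of $R_Z(\cS)$ over $\cR$, and let $R_Z^*=R^*(\cV)$.

An \emph{honest set} is a set that contains at least two users and whose complement is a coalition. Thus $\cV$ is honest, and so is every superset of an honest set. A \emph{cover} is a vector $t\in\mathbb R_{\ge0}^\cV$ with $t(\cH)\ge1$ for every honest set $\cH$. Define
\[
\tau(\cS)=\min\{t(\cS):t\text{ is a cover}\},\qquad\tau=\tau(\cV).
\]
Since weight outside $\cS$ is free, $\tau(\cS)$ depends only on the honest subsets of $\cS$. It is at least $1$ if $\cS$ is honest and is $0$ otherwise. A pattern is \emph{symmetric} if it is invariant under every permutation of the users that fixes the helpers.

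\section{Main Results}

\begin{theorem}\label{thm:main}
For every collusion pattern, $R^*(\cS)=0$ if $\cS$ is not honest, and for every honest set $\cS$,
\begin{equation}\label{eq:main}
\frac{\kappa(\cS)-2}{2}\,\big(\tau(\cS)-1\big)\le R^*(\cS)\le\big(\kappa(\cS)-1\big)\big(\tau(\cS)-1\big).
\end{equation}
If the pattern is symmetric, the upper bound is an equality, and a pair $(R_X,R_Z)$ comes from a point of $\cR$ if and only if some cover $t$ satisfies
\begin{equation}\label{eq:pair}
R_X\ge K\,t(\cV)-t([K]),\qquad R_Z\ge(K-1)\big(t(\cV)-1\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:threshold}
Let the coalitions be the sets of at most $T$ parties, where $1\le T\le K-2$. For every $J\ge0$, the region $\cR$ consists of the nonnegative tuples with
\[
R_X\ge\frac{K(K+J-1)}{K+J-T},\qquad
\sum_{k\notin\cA}R_{Z_k}\ge\frac{(T-|\cA|)(K-\kappa(\cA)-1)}{K+J-T}\quad\forall\,\cA\subseteq\cV,\ |\cA|\le T.
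\]
\end{theorem}

\begin{theorem}\label{thm:groups}
Let $J=0$ and split the users into groups $\cG_1,\dots,\cG_m$ of sizes $K_1,\dots,K_m$, where $m\ge2$. Let the coalitions be the sets that omit at least $n_g$ members of each $\cG_g$, where $1\le n_g\le K_g$. Number the groups so that $\theta_g=K_g/n_g$ is nondecreasing, and put
\[
C=\theta_1\big(K-K_1+\min\{K_1-1,\ (n_1-1)\theta_2\}\big).
\]
Then $(R_X,R_Z)$ comes from a point of $\cR$ if and only if $R_X\ge C$ and $R_Z\ge C-(K-1)$.
\end{theorem}

\begin{theorem}\label{thm:undec}
Fix $\F_q$, of characteristic $p$, and let $J=0$.
\begin{enumerate}
\item[(a)] No algorithm decides, given a collusion pattern and an integer $R$, whether $R_Z^*\le R$. No algorithm decides, given a pattern and an integer tuple, whether the tuple lies in $\cR$. Both statements hold already for patterns with $\tau=2$.
\item[(b)] There is a pattern with $K=9p+15$ for which the infimum of $R_Z$ over linear protocols, of all input lengths, is strictly larger than $R_Z^*$.
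\end{enumerate}
\end{theorem}

Some consequences are as follows.
\begin{itemize}
\item \emph{Sun's region.} The case $J=0$ of Theorem~\ref{thm:threshold} is~\cite[Theorem~1]{Sun}, apart from the elementary case $T=0$.
\item \emph{Sharpness.} Symmetric patterns attain the upper bound in~\eqref{eq:main}. For the lower bound, take two groups of size $s$ with $n_1=n_2=1$. Then $\tau=s$, and Theorem~\ref{thm:groups} gives $R_Z^*=(s-1)^2=(K-2)(\tau-1)/2$.
\item \emph{Deterministic parties.} For an honest set $\cS$, we have $\tau(\cS)=1$ exactly when the honest subsets of $\cS$ have a common party. This always holds if $\kappa(\cS)=2$. So, in every pattern, such a party exists if and only if $R^*(\cS)=0$.
\item \emph{A tradeoff.} Communication and randomness need not be optimal together. Let $K=3$ and $J=4$, and let any two parties collude. By averaging, it suffices to consider covers with weight $a$ on users and $b$ on helpers. The conditions are $3a+2b\ge1$ and $2a+3b\ge1$, so~\eqref{eq:pair} has the two corners $(3,1)$ and $(18/5,4/5)$.
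\end{itemize}

Theorems~\ref{thm:main} and~\ref{thm:threshold} are proved in Sections~\ref{sec:conv} and~\ref{sec:ach}, and Theorems~\ref{thm:groups} and~\ref{thm:undec} in Section~\ref{sec:gen}.

\section{Converse}\label{sec:conv}

Two lemmas turn a protocol into a vector of link weights that obeys linear inequalities. For a correct and secure protocol, set
\[
f(F)=H(X_F\mid\Ws)/L,\qquad f(F\mid Q)=f(F\cup Q)-f(Q),
\]
with entropy in $q$-ary units. Then $f$ is a polymatroid on $\cE$: it is nondecreasing and submodular, and $f(\emptyset)=0$. Also $\sum_ef(e)\le R_X$.

\begin{lemma}[Entropy Bounds]\label{lem:basic}
Let $\cH$ be honest, let $\cT=\cV\setminus\cH$, and let $\cB$ be a proper subset of $\cH\cap[K]$. Then
\begin{align}
f(\cE(\cB)\mid\cE(\cT))&\ge|\cB|,\label{eq:adm}\\
f(\cE[\cH]\mid\cE(\cT))&\le\kappa(\cH)-1+R_Z(\cH).\label{eq:budget}
\end{align}
\end{lemma}

\begin{proof}
Split the parties into two sides and let $Y$ be the messages between the sides. Each side can compute all its messages from its own data and $Y$. By induction over the rounds, $Y=y$ holds exactly when each side, fed the incoming messages prescribed by $y$, sends the outgoing messages prescribed by $y$. This is a product event, so the data of the two sides are independent given $Y$.

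Consider the sum of the inputs on the side without the destination. By correctness, either side can compute it from its own data and $Y$. It is therefore a function of $Y$. Consequently $(Y,\Ws)$ determines the input sum of each side. Moreover, given $Y$, the sum $\Ws$ depends only on the destination's side, so the two sides remain independent given $(Y,\Ws)$.

Taking one side to be a single user shows that $(X_{\cE(\cB)},\Ws)$ determines $W_\cB$. By~\eqref{eq:sec},
\[
Lf(\cE(\cB)\mid\cE(\cT))\ge H(W_\cB\mid X_{\cE(\cT)},\Ws,\Omega_\cT)=H(W_\cB\mid\Ws,\Omega_\cT)=|\cB|L,
\]
where the last step uses a user in $\cH\setminus\cB$. Taking the sides to be $\cH$ and $\cT$ gives
\[
Lf(\cE[\cH]\mid\cE(\cT))\le H(\Omega_\cH\mid Y,\Ws)=H(\Omega_\cH\mid Y,\Ws,\Omega_\cT)\le H(\Omega_\cH\mid\Ws,\Omega_\cT),
\]
and the right side equals $(\kappa(\cH)-1+R_Z(\cH))L$.
\end{proof}

Call any polymatroid on $\cE$ that satisfies~\eqref{eq:adm} \emph{admissible}. The destination plays no role in this notion. For an honest set $\cS$, define
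\[
f_\cS(F)=f(F\mid\cE(\cV\setminus\cS)),\qquad F\subseteq\cE[\cS].
\]
If $f$ is admissible, then $f_\cS$ is admissible on the party set $\cS$, with the honest subsets of $\cS$ as its honest sets.

Given an order of the links, the \emph{increments} of $f$ are $x_e=f(e\mid\text{the links before }e)$. They satisfy $0\le x_e\le f(e)$, and $x(P)=f(P)$ for every initial segment $P$.

\begin{lemma}[Increments]\label{lem:inc}
Let $x$ be the increments of an admissible $f$ in any order, and let $\cH$ be honest. Then:
\begin{enumerate}
\item[(i)] $x(\cE[\cH])\ge\kappa(\cH)-1$;
\item[(ii)] $x(\cE(\cH))\ge K-1$;
\item[(iii)] if $\cU\subseteq[K]$, the set $\cE(\cU)$ is an initial segment, and $\cH$ has a user outside $\cU$, then $x(\cE[\cH]\cap\cE(\cU))\ge|\cH\cap\cU|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT=\cV\setminus\cH$. If $P$ is an initial segment and $F\subseteq P$, the chain rule and submodularity give
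\begin{equation}\label{eq:chain}
x(F)\ge f(F\mid P\setminus F).
\end{equation}
By~\eqref{eq:adm} with $|\cB|=\kappa(\cH)-1$, we have $f(\cE[\cH]\mid\cE(\cT))\ge\kappa(\cH)-1$. With $P=\cE$ this gives~(i).

For (iii), take $P=\cE(\cU)$ and $F=\cE[\cH]\cap P$. Since $P\setminus F\subseteq\cE(\cT)$,
\[
x(F)\ge f(F\mid\cE(\cT))=f(\cE(\cH\cap\cU)\mid\cE(\cT))\ge|\cH\cap\cU|.
\]

For (ii), let $F_v$ be the links from a user $v\in\cT$ to $\cH$. Let $F\subseteq\cE(\cH)$ be the union of $\cE[\cH]$ and all the $F_v$. Expand $f(F\mid\cE\setminus F)$ by the chain rule, taking the sets $F_v$ one at a time and $\cE[\cH]$ last. The term for $F_v$ is conditioned on a subset of $\cE(\cT\setminus\{v\})$. It is at least $1$, by~\eqref{eq:adm} for the honest set $\cH\cup\{v\}$ and $\cB=\{v\}$. There are $K-\kappa(\cH)$ such terms, and the last term is at least $\kappa(\cH)-1$. Now use~\eqref{eq:chain}.
\end{proof}

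\subsection{Example: The Converse for $(K,J,T)=(3,1,1)$}

Party $4$ is the helper. For each user $k$, put the three links among the users first, in a fixed order, and then the links from the helper to the two users other than $k$. Call the increments $x^{(k)}$. Let $\alpha$ be the mean increment of a link between users, and $\beta$ the mean of the six numbers $x^{(k)}_{i4}$ with $i\ne k$.

Part (i) of Lemma~\ref{lem:inc} for $\cH=[3]$ gives $3\alpha\ge2$. Part (iii) for $\cH=\{i,k,4\}$ and $\cU=[3]\setminus\{k\}$ gives $x^{(k)}_{ik}+x^{(k)}_{i4}\ge1$, hence $\alpha+\beta\ge1$. Therefore
\[
R_X\ge3\alpha+3\beta\ge3,\qquad 2+R_Z\ge f(\cE)\ge3\alpha+2\beta\ge8/3.
\]
The helper is charged for three links in the communication bound but for only two in the entropy bound. This is why one user is left out of each order.

\subsection{Proof of the Converses of Theorems~\ref{thm:main} and~\ref{thm:threshold}}

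Let $f$ be admissible.

\emph{Arbitrary patterns.} By linear programming duality there are weights $y_\cH\ge0$ on the honest sets with $\sum_\cH y_\cH=\tau$ and $\sum_{\cH\ni v}y_\cH\le1$ for every party $v$. We may assume equality for every $v$. Indeed, moving weight from a set $\cH\not\ni v$ to $\cH\cup\{v\}$ changes only the sum for $v$, and enough weight is available because $\tau\ge1$.

Take the increments in any order and put $\delta_v=x(\cE(\{v\}))$. Parts (i) and (ii) of Lemma~\ref{lem:inc} give
\[
\delta(\cH)=x(\cE[\cH])+x(\cE(\cH))\ge K-2+\kappa(\cH).
\]
Hence $2f(\cE)=\delta(\cV)=\sum_\cH y_\cH\delta(\cH)\ge(K-2)\tau+K$, that is,
\begin{equation}\label{eq:general}
f(\cE)\ge K-1+\frac{K-2}{2}(\tau-1).
\end{equation}

\emph{Symmetric patterns.} For each user $k$, order the links as follows: first the links among the users, in an order independent of $k$; then the links between helpers and users other than $k$; then the rest. The first two blocks form $\cE([K]\setminus\{k\})$. Call the increments $x^{(k)}$.

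Let $\alpha$ be the mean increment of a link between users, and set $t_i=\alpha/2$ for each user $i$. For a helper $j$, let $t_j$ be the mean of $x^{(k)}_{ij}$ over the ordered pairs $(i,k)$ of distinct users. We claim that $t$ is a cover.

Let $\cH$ be honest, with a set $\cB$ of $n\ge2$ users and a set $\cJ$ of helpers. For $k\in\cB$, Lemma~\ref{lem:inc}(iii) with $\cU=[K]\setminus\{k\}$ gives
\[
x^{(k)}(\cE[\cB])+\sum_{i\in\cB\setminus\{k\}}\ \sum_{j\in\cJ}x^{(k)}_{ij}\ge n-1.
\]
By symmetry this holds, with the same $\cJ$, for every set $\cB$ of $n$ users and every $k\in\cB$. Averaging gives $\binom n2\alpha+(n-1)t(\cJ)\ge n-1$, which says that $t(\cH)\ge1$.

Averaging $f(\cE([K]\setminus\{k\}))$ over $k$ gives the first inequality below. The second follows from $x_e^{(k)}\le f(e)$.
\begin{align}
f(\cE)&\ge\binom K2\alpha+(K-1)\,t(\cV\setminus[K])=(K-1)\,t(\cV),\label{eq:sym}\\
\sum_ef(e)&\ge\binom K2\alpha+K\,t(\cV\setminus[K])=K\,t(\cV)-t([K]).\notag
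\end{align}
With~\eqref{eq:budget} for $\cH=\cV$, these give~\eqref{eq:pair} for every protocol. The pairs allowed by~\eqref{eq:pair} form a projection of a polyhedron, hence a closed set, so the bound extends to $\cR$.

\emph{Randomness of a set.} For an honest set $\cS$, inequality~\eqref{eq:budget} reads $R_Z(\cS)\ge f_\cS(\cE[\cS])-(\kappa(\cS)-1)$. Applying~\eqref{eq:general} to $f_\cS$ gives the lower bound in~\eqref{eq:main}. If the pattern is symmetric, the honest subsets of $\cS$ are symmetric in the users of $\cS$. Then~\eqref{eq:sym} applies to $f_\cS$ and gives $R_Z(\cS)\ge(\kappa(\cS)-1)(\tau(\cS)-1)$.

\emph{Thresholds.} Put $n=K+J-T$. As $T\le K-2$, the honest sets are exactly the sets of at least $n$ parties. Averaging over $n$-subsets shows that $\tau(\cS)=|\cS|/n$ for honest $\cS$. Taking $\cS=\cV\setminus\cA$ gives the randomness bounds of Theorem~\ref{thm:threshold}. The cover constructed above is constant on the users, and $\cV\setminus\{1\}$ is honest because $T\ge1$. So
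\[
R_X\ge K\,t(\cV\setminus\{1\})\ge K(K+J-1)/n.\qquad\square
\]

\section{Achievability}\label{sec:ach}

We prove the following inner bound for every pattern.

\begin{lemma}[Covers]\label{lem:cover}
For every cover $t$, the region $\cR$ contains all tuples with
\[
R_X\ge K\,t(\cV)-t([K]),\qquad R_Z(\cS)\ge g(\cS):=(\kappa(\cS)-1)^+(t(\cS)-1)^+\quad\forall\,\cS\subseteq\cV.
\]
For any order of the parties, these include a tuple with equality in $R_X$ and on every initial segment $\cS$.
\end{lemma}

This completes Theorems~\ref{thm:main} and~\ref{thm:threshold}. For the upper bound on $R^*(\cS)$, take $t(\cS)=\tau(\cS)$ and put $\cS$ first. For~\eqref{eq:pair}, use the segment $\cV$. For Theorem~\ref{thm:threshold}, take $t_v=1/(K+J-T)$ for all $v$.

All our schemes are proved secure by one criterion. The \emph{view} of a coalition $\cT$ is $(Z_\cT,X_{\cE(\cT)})$. Suppose that no message depends on the destination's input, and that for fixed inputs $w$ the law of the view depends only on $(w_\cT,w_\Sigma)$. Then~\eqref{eq:sec} holds. If $K\notin\cT$, varying $w_K$ shows that the law does not depend on $w_\Sigma$ either, so the stronger condition holds too.

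A \emph{transfer} between users $i$ and $j$ replaces $(w_i,w_j)$ by $(w_i+\Delta,w_j-\Delta)$. The condition on the law of the view says exactly that it is invariant under transfers between users outside $\cT$.

\subsection{Extreme Points}

Since $\cR$ is closed, we may approximate $t$ from above and assume it is rational. Each factor of $g$ is a nonnegative, nondecreasing, convex function of a nonnegative additive set function, so it is supermodular. The product is then nondecreasing and supermodular too.

We use a theorem of Edmonds~\cite{Edmonds}. Let $g$ be nondecreasing and supermodular with $g(\emptyset)=0$. For each order of the ground set, the vector $\mu$ with $\mu(\cS)=g(\cS)$ on all initial segments lies in the polyhedron $\{\mu:\mu(\cS)\ge g(\cS)\ \forall\cS\}$, and every point of the polyhedron dominates a convex combination of these vectors. By time sharing, it suffices to give one scheme for each order.

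\subsection{Example: A Scheme for $(K,J,T)=(3,1,1)$}

Let $L=3$. The helper draws uniform symbols $s_1,s_2$, sets $s_3=-s_1-s_2$, and sends $s_k$ to user $k$, who adds it to each of its three input symbols. User $\ell$ gathers the $\ell$-th masked symbols of users $1$ and $2$ and passes their sum to user $3$. Nine symbols are sent and two are drawn, so $(R_X,R_Z)=(3,2/3)$. Without the helper the optimum is $(3,1)$. In the language below, each party owns one slot, and the helper's slot is the only supplier.

\subsection{A Scheme at Every Extreme Point}

Fix an order of the parties, and choose $L$ so that every $Lt_v$ is an integer. We work over a large extension $\F$ of $\F_q$. Expanding symbols in a basis over $\F_q$ changes neither the sum nor the rates.

\emph{Slots.} Party $v$ owns $Lt_v$ slots. List the slots in the order of their owners. The first $L$ are \emph{collectors}, indexed by $\ell\in[L]$, and the others are \emph{suppliers}. Let $\Gamma$ be a Cauchy matrix with a row for each collector and a column for each supplier. All its square submatrices are invertible.

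\emph{Rounds.} Let $k^*$ be the first user in the order. Messages from a party to itself are omitted.
\begin{enumerate}
\item For each supplier $\sigma$ and user $k\ne k^*$, the later of $k$ and the owner of $\sigma$ draws a uniform share $s_{\sigma,k}\in\F$ and sends it to the other.
\item The owner of $\sigma$ sends $s_{\sigma,k^*}=-\sum_{k\ne k^*}s_{\sigma,k}$ to $k^*$. Each user forms $\tilde W_k=W_k+\Gamma(s_{\sigma,k})_\sigma$.
\item Each user $k\ne K$ sends $\tilde W_k(\ell)$ to the owner of collector $\ell$.
\item That owner sends $\sum_{k<K}\tilde W_k(\ell)$ to the destination.
\end{enumerate}

\emph{Correctness.} The shares of each supplier sum to zero, so the destination obtains $\Ws$ by adding $\tilde W_K$.

\emph{Security.} No message depends on $W_K$. The view of $\cT$ is determined by its inputs, the shares whose user or owner is in $\cT$, the symbols delivered to its collectors and, if $K\in\cT$, the sums of round~4.

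Consider a transfer of $\Delta$ between users $i,j\notin\cT$. Then $\cV\setminus\cT$ is honest and owns at least $L$ slots. Let $\Lambda$ be the collectors owned in $\cT$, and $\Pi$ the suppliers owned outside $\cT$. We have $(L-|\Lambda|)+|\Pi|\ge L$, so the submatrix $\Gamma(\Lambda,\Pi)$ has full row rank. Choose $\eta$ with $\Gamma(\Lambda,\Pi)\eta=-\Delta_\Lambda$.

For each $\sigma\in\Pi$, add $\eta_\sigma$ to $s_{\sigma,i}$ and subtract it from $s_{\sigma,j}$. This preserves the uniform law on zero-sum shares and changes no share that $\cT$ knows. Together with the transfer, it fixes $\tilde W_k(\ell)$ for all $k$ and all $\ell\in\Lambda$. If $K\in\cT$, the changes at $i$ and $j$ also cancel in every sum of round~4. So the law of the view is unchanged.

\emph{Rate.} Each slot exchanges one symbol with each user other than its owner, so $R_X=Kt(\cV)-t([K])$. An initial segment $\cS$ draws $s_{\sigma,k}$, $k\ne k^*$, exactly when it contains both $k$ and the owner of $\sigma$. It owns $L(t(\cS)-1)^+$ suppliers and contains $(\kappa(\cS)-1)^+$ users other than $k^*$. Hence $R_Z(\cS)=g(\cS)$, which proves Lemma~\ref{lem:cover}.\qed

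\section{Beyond Symmetric Patterns}\label{sec:gen}

From now on $J=0$. We need a vector form of the familiar protocol that masks inputs along the edges of a graph, as in~\cite{CK}. Assign a subspace $A_e\subseteq\F^L$ to each link. Call a set $\cB$ of parties \emph{connected} if $\F^L$ has a basis such that, for each basis vector $a$, the links $e\in\cE[\cB]$ with $a\in A_e$ connect $\cB$.

\begin{lemma}[Flows]\label{lem:flow}
If the set of all $K$ parties is connected, there is a correct linear protocol that sends $\sum_e\dim A_e$ symbols and draws $\sum_e\dim A_e-(K-1)L$. No message depends on the destination's input, and each party sends every symbol it draws. A transfer within a connected set $\cB$ does not change the law of the messages outside $\cE[\cB]$.
\end{lemma}

\begin{proof}
A \emph{flow} assigns vectors $\phi_{ij}=-\phi_{ji}\in A_{ij}$ to the links. Choose a basis $a_1,\dots,a_L$ and spanning trees $\mathsf T_1,\dots,\mathsf T_L$, rooted at the destination, with $a_\ell\in A_e$ for $e\in\mathsf T_\ell$. For each link $e$, extend $\{a_\ell:e\in\mathsf T_\ell\}$ to a basis of $A_e$. The messages on $e$ will be the coefficients of $\phi_e$ in this basis.

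First, either end of $e$ draws the coefficients of the added basis vectors uniformly and sends them. Then each $\mathsf T_\ell$ is processed from the leaves. Party $k$ sends its parent the unique coefficient of $a_\ell$ that makes $\sum_j\phi_{kj}$ and $W_k$ agree in their $a_\ell$-coordinate.

The drawn symbols parametrize bijectively the flows with $\sum_j\phi_{kj}=W_k$ for every $k$ other than the destination. So $\phi$ is uniform on this set, and the net flow into the destination is the sum of the other inputs. For a transfer within $\cB$, expand $\Delta$ in the basis for $\cB$ and route each component along a path in $\cB$. Adding the resulting flow is a bijection between the flows for the two inputs, and it changes only links in $\cE[\cB]$.
\end{proof}

\subsection{A Threshold for Each Group}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
\emph{Converse.} The \emph{level} of a link is the larger group index of its ends. Order the links by decreasing level. Form a random honest set $\cH$ by choosing $n_g$ members of each group, uniformly and independently. Let $y_g$ be the expected sum of the increments of the links of level $g$ inside $\cH$. Lemma~\ref{lem:inc}(i), and (iii) with $\cU=\cG_g\cup\dots\cup\cG_m$, give
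\[
\sum_{h\ge1}y_h\ge\sum_{h\ge1}n_h-1,\qquad\sum_{h\ge g}y_h\ge\sum_{h\ge g}n_h\quad(g\ge2).
\]
Put $\gamma_g=\theta_1\theta_g$ for $g\ge2$. Put $\gamma_1=\theta_1\min\{(K_1-1)/(n_1-1),\theta_2\}$, read as $\theta_1\theta_2$ if $n_1=1$. A link of level $g$ lies inside $\cH$ with probability at most $1/\gamma_g$, and the $\gamma_g$ are nondecreasing. Summation by parts gives
\[
f(\cE)\ge\sum_g\gamma_gy_g\ge\gamma_1(n_1-1)+\sum_{g\ge2}\gamma_gn_g=C.
\]
Both bounds follow, since $f(\cE)\le R_X$ and $f(\cE)\le K-1+R_Z$.

\emph{Achievability.} Weight $1/n_1$ on each member of $\cG_1$ is a cover. Lemma~\ref{lem:cover} gives $R_X=(K-1)\theta_1$ and $R_Z=R_X-(K-1)$, which is the first term of the minimum.

For the second term, take $L=n_1n_2$ and write $\F^L=\F^{n_1}\otimes\F^{n_2}$. Choose $a_i\in\F^{n_1}$ for $i\in\cG_1$ with any $n_1$ independent, and $b_j\in\F^{n_2}$ for $j\in\cG_2$ with any $n_2$ independent. For $i\in\cG_1$ set
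\[
A_{ij}=a_i\otimes\F^{n_2}+\F^{n_1}\otimes b_j\quad(j\in\cG_2),\qquad A_{ik}=a_i\otimes\F^{n_2}\quad(k\notin\cG_1\cup\cG_2),
\]
and let all other $A_e$ be zero. In an honest set, pick $n_1$ members $i$ of $\cG_1$ and $n_2$ members $j$ of $\cG_2$. The vectors $a_i\otimes b_j$ form a basis. Each lies in $A_e$ for all links from $i$ to parties outside $\cG_1$ and all links from $j$ to $\cG_1$. So every honest set is connected, and the protocol of Lemma~\ref{lem:flow} is secure. It has $R_Z=R_X-(K-1)$ and
\[
R_X=\theta_1\theta_2(n_1+n_2-1)+\theta_1(K-K_1-K_2)=\theta_1\big(K-K_1+(n_1-1)\theta_2\big).\qedhere
\]
\end{proof}

\subsection{Undecidability and Nonlinear Schemes}\label{sec:undec}

A set function on $[m]$ is \emph{almost entropic} if it is a limit of joint entropy functions of $m$ finite random variables. A matroid with rank function $r$ is \emph{almost multilinear} over a field if, for every $\epsilon>0$, there are subspaces $V_1,\dots,V_m$ over that field and an integer $c\ge1$ with
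\begin{equation}\label{eq:approx}
\big|\dim V_I-c\,r(I)\big|<\epsilon c\quad\forall I\subseteq[m],\qquad\text{where }V_I=\sum_{i\in I}V_i.
\end{equation}
We use two known results.
\begin{enumerate}
\item[(F1)] The almost entropic functions form a closed convex cone that is closed under conditioning and contains the nonnegative additive functions. If $h$ is in the cone, so is its \emph{tight part} $I\mapsto h(I)-\sum_{i\in I}\big(h([m])-h([m]\setminus\{i\})\big)$; see~\cite[Lemma~1, Theorem~1 and Corollary~1]{MC}.
\item[(F2)] There are a finitely presented group with undecidable word problem and an algorithm that turns each word into a finite list of matroids, with two properties. If the word is nontrivial, some matroid in the list is almost multilinear over a field of characteristic zero~\cite{KY}. If the word is trivial, none is almost entropic~\cite{Yashfe}. These are the two directions of the reduction that proves the main theorem of~\cite{Yashfe}.
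\end{enumerate}

\emph{The pattern.} Let $r$ be the rank function of a matroid on $[m]$, and put $\rho=r([m])$ and $n=2m+1$. Call $(i,I)$ \emph{free} if $r(I\cup\{i\})>r(I)$. Let
\[
\cA=\{o\}\cup\{b_i,c_i:i\in[m]\},\qquad\cA'=\{v':v\in\cA\},\qquad\cD=\{d_1,\dots,d_\rho\}.
\]
The parties are $\cS=\cA\cup\cA'$ together with $\cD$, so $K=2n+\rho$. The destination is $o'$. Write $c_I=\{c_i:i\in I\}$. Let $G$ be the graph on $\cS$ with the following $3n-2$ edges:
\begin{itemize}
\item a tree on $\cA$, with edges $ob_i$ and $b_ic_i$ for $i\in[m]$;
\item a star on $\cA'$ with center $o'$;
\item the matching $vv'$, $v\in\cA$.
\end{itemize}
A set $\cT$, with complement $\cH$, is a coalition in two cases.
\begin{itemize}
\item \emph{Ordinary:} $\cH\cap\cS$ induces a connected subgraph of $G$, every other vertex of $G$ has a neighbor in it, and $\cH$ contains $o'$ or all of $\cA$.
\item \emph{Special:} $\cT=\{b_i,c_i'\}\cup c_I$ for a free pair $(i,I)$.
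\end{itemize}
This family is closed under subsets. Subsets of ordinary coalitions are ordinary. A subset of a special coalition is special if it keeps both $b_i$ and $c_i'$. Otherwise its complement contains $\cA'$ or $\{o,o',b_1,\dots,b_m\}$, and it is ordinary. The sets $\cA$ and $\cA'$ are honest and disjoint, and every honest set meets $\{o,o'\}$, so $\tau=2$.

A special coalition surrounds $c_i$ in $G$, so $c_i$ needs an extra key unknown to $c_I$. We show that a protocol with $R_Z=2m+\rho$ must use the two edges of $G$ at each $c_i$, and that only $\rho$ units of entropy remain for all the extra keys.

\begin{lemma}[From Protocols to Matroids]\label{lem:sound}
If $R_Z^*\le2m+\rho$, then $r$ is almost entropic. If the infimum of $R_Z$ over linear protocols is at most $2m+\rho$, then $r$ is almost multilinear over $\F_q$.
\end{lemma}

\begin{proof}
Take a sequence of protocols whose total randomness rates tend to the infimum in question. Their polymatroids are bounded by~\eqref{eq:budget}, so a subsequence converges to an admissible $f$ with
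\[
f(\cE)\le K-1+2m+\rho=3n-2+2\rho.
\]

\emph{Step 1: no entropy to spare.} For $d\in\cD$, apply~\eqref{eq:adm} with $\cB=\{d\}$ to the honest sets $\cA\cup\{d\}$ and $\cA'\cup\{d\}$. The links from $d$ to $\cA$ and the links from $d$ to $\cA'$ each have $f$-value at least $1$, given the other set of links and $\cE(\cD\setminus\{d\})$. By the chain rule, $f(\cE(\cD))\ge2\rho$. Hence $f_\cS(\cE[\cS])\le3n-2$.

Let $x$ be the increments of $f_\cS$ in any order that puts $\cE[\cA']$ last. Write $x(\cB,\cC)$ for their sum over the links between disjoint sets $\cB$ and $\cC$. By Lemma~\ref{lem:inc}(i), $x(\cE[\cA])\ge n-1$ and $x(\cE[\cA'])\ge n-1$. By (iii) with $\cU=\cA$ and $\cH=\cA'\cup\{v\}$, we have $x(v,\cA')\ge1$ for $v\in\cA$. These bounds add up to $3n-2$. So all of them are equalities, and $f(\cE(\cD))=2\rho$.

Now (i) for $\cA\cup\{v'\}$ gives $x(\cA,v')\ge1$. Since $x(\cA,\cA')=n$,
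\begin{equation}\label{eq:rows}
x(v,\cA')=x(\cA,v')=1\qquad\forall v\in\cA.
\end{equation}
If $\cB\subseteq\cA$, $\cC\subseteq\cA'\setminus\{o'\}$ and $\cB\cup(\cA'\setminus\cC)$ is honest, then (iii) and~\eqref{eq:rows} give
\begin{equation}\label{eq:star}
x(\cE[\cB])\ge x(\cB,\cC).
\end{equation}

\emph{Step 2: the edges at $c_i$ are forced.} Fix $i$, and write $b=b_i$ and $c=c_i$. In each row below, $\cB\cup(\cA'\setminus\cC)$ is connected and dominating in $G$, so~\eqref{eq:star} applies.
\[
\begin{array}{cllll}
&\cB&\cC&\text{range}&\text{consequence}\\[2pt]
1&\cA\setminus\{c\}&\cA'\setminus\{o'\}&&x(c,\cA\setminus\{c\})+x_{co'}\le1\\
2&\{c\}&\{b'\}&&x_{cb'}=0\\
3&\{c,w\}&\{b'\}&w\in\{o,b\}&x_{cw}\ge x_{wb'}\\
4&\{c,w\}&\{b',v'\}&\{v,w\}=\{b_j,c_j\},\ j\ne i&x_{cw}\ge x_{wb'}+x_{cv'}\\
5&\{b,c\}&\{c'\}&&x_{bc}\ge x_{cc'}
\end{array}
\]
In row~1, the two sides of~\eqref{eq:star} are $n-1-x(c,\cA\setminus\{c\})$ and $n-2+x_{co'}$. Summing rows~3 and~4 over all $w\in\cA\setminus\{c\}$, and using row~2 and~\eqref{eq:rows}, gives
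\[
x(c,\cA\setminus\{c\})\ge1+\sum_{j\ne i}\big(x_{cb_j'}+x_{cc_j'}\big).
\]
Comparison with row~1 shows that $x(c,\cA\setminus\{c\})=1$ and that all the weight from $c$ to $\cA'$ is on $cc'$. Thus $x_{cc'}=1$, and $x_{bc}\ge1$ by row~5.

These conclusions hold for every order with $\cE[\cA']$ last. Let $F_i=\{b_ic_i,c_ic_i'\}$. Placing $e\in F_i$ immediately before $\cE[\cA']$ gives
\begin{equation}\label{eq:private}
f\big(e\mid\cE(\cA\cup\cD)\setminus\{e\}\big)\ge1.
\end{equation}
The increments at each $c_i$ sum to $2$. Placing the links at $c_{[m]}$ first therefore gives
\begin{equation}\label{eq:upper}
f\big(\cE(c_{[m]}\cup\cD)\big)\le2\rho+2m.
\end{equation}

\emph{Step 3: the matroid.} Put $h(I)=f(\cE(c_I))$. For $i\notin I$,
\[
h(I\cup\{i\})-h(I)=f\big(F_i\mid\cE(c_I)\big)+f\big(\cE(\{c_i\})\mid F_i\cup\cE(c_I)\big).
\]
The first term is at least $2$ by~\eqref{eq:private}. If $(i,I)$ is free, then $F_i\cup\cE(c_I)\subseteq\cE(\cT)$ for its special coalition $\cT$, so the second term is at least $1$ by~\eqref{eq:adm}. Hence $h(I)-2|I|-r(I)$ is nondecreasing in $I$, and it vanishes at $\emptyset$.

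The complement of $c_{[m]}$ is honest, so~\eqref{eq:adm} gives $f(\cE(\cD)\mid\cE(c_{[m]}))\ge\rho$. With~\eqref{eq:upper}, this yields $h([m])\le2m+\rho$. Therefore
\[
h(I)=2|I|+r(I)\qquad\forall I\subseteq[m].
\]
The function $h$ is a limit of scaled conditional entropy functions. The function $r$ is the tight part of $h$ plus an additive function with value $0$ or $1$ on each element. By (F1), $r$ is almost entropic.

For a linear protocol, $H(X_{\cE(c_I)}\mid\Ws)=\dim V_I$, where $V_i$ is spanned by the linear forms on the links at $c_i$, taken modulo those of $\Ws$. Replacing each $V_i$ by $V_i\cap\sum_{j\ne i}V_j$ realizes the tight part. Adjoining independent summands of dimension $L$ realizes the additive part. So a sequence of linear protocols gives~\eqref{eq:approx} over $\F_q$ for every $\epsilon$.
\end{proof}

\begin{lemma}[From Matroids to Protocols]\label{lem:complete}
If $r$ is almost multilinear over a field of characteristic zero, then for every $q$ the region $\cR$ contains the tuple with $R_X=7m+1+2\rho$, randomness rate $1$ at each $b_i$, $c_i$ and $d_j$, and rate $0$ elsewhere. In particular, $R_Z^*\le2m+\rho$.
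\end{lemma}

\begin{proof}
\emph{Keys.} We construct keys $P_1,\dots,P_m\in\F_q^L$ from at most $(\rho+o(1))L$ uniform symbols, such that $P_i$ is exactly uniform and independent of $(P_j)_{j\in I}$ whenever $(i,I)$ is free.

Take subspaces as in~\eqref{eq:approx}. Their dimensions are fixed by the vanishing and nonvanishing of finitely many minors. By the Nullstellensatz, the same dimensions occur over a number field. Restricting scalars multiplies all dimensions, and $c$, by its degree. So we may assume $V_i\subseteq\mathbb Q^N$ with $N\le(\rho+\epsilon)c$.

For a free pair, $\dim V_{I\cup\{i\}}-\dim V_I\ge\lambda:=\lceil(1-2\epsilon)c\rceil$. Let the rows of an integer matrix $M_i$ be $\lambda$ generic vectors of $V_i$, so that they are independent modulo $V_I$ for every free $(i,I)$. After clearing denominators, there is one integer $\nu\ge1$ such that each free pair has an integer matrix $U$ with $M_iU=\nu\,\mathrm{Id}$ and $M_jU=0$ for $j\in I$.

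Choose $a_0$ so that $\gcd(\nu,q^a)$ divides $q^{a_0}$ for all $a$. For $a>a_0$, read $aN$ uniform symbols as the base-$q$ digits of a uniform $\zeta\in(\mathbb Z/q^a\mathbb Z)^N$. Let $P_i$ consist of the leading $a-a_0$ digits of each entry of $M_i\zeta$, read as elements of $\F_q$. Thus $L=\lambda(a-a_0)$.

Replacing $\zeta$ by $\zeta+Uy$ preserves its law, fixes $(P_j)_{j\in I}$, and adds $\nu y$ to $M_i\zeta$. Here $\nu y$ can be any vector of multiples of $q^{a_0}$. So $P_i$ is uniform given $(P_j)_{j\in I}$. As $a\to\infty$, the ratio $aN/L$ tends to at most $(\rho+\epsilon)/(1-2\epsilon)$. Now let $\epsilon\to0$.

\emph{Phase 1.} Each $d_j$ draws $z_j\in\F_q^L$, sends it to $o$, and sends $W_{d_j}-z_j$ to $o'$. Party $o$ computes the keys from $z_1,\dots,z_\rho$ and $o(L)$ symbols of its own, and sends $P_i$ to $c_i$. Each party in $\cS$ forms a modified input by adding the vectors it received and subtracting those it sent. The modified inputs sum to $\Ws$.

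\emph{Phase 2.} The parties in $\cS$ sum the modified inputs by Lemma~\ref{lem:flow}, with $A_e=\F_q^L$ on the edges of $G$ and $A_e=0$ elsewhere. All trees equal $G$ without the edges $b_ib_i'$ and $c_ic_i'$, and the vectors on those edges are drawn by $b_i$ and $c_i$. The rates tend to the stated tuple.

\emph{Security.} No message depends on the input of $o'$. Fix the inputs $w$ and condition on phase~1. By Lemma~\ref{lem:flow}, the law of the phase-2 view of $\cT$ depends only on the modified inputs in $\cT$ and on their sum over each component of $G-\cT$.

If $\cT$ is ordinary, there is one component, and its sum is determined by $w_\Sigma$ and the modified inputs in $\cT$. It remains to check that the law of the phase-1 view depends only on $w_\cT$. If $o'\notin\cT$, that view is a function of $w_\cT$ and the randomness. If $o'\in\cT$, then $\cT$ misses $\cA$. It sees no key, and for each $d_j\notin\cT$ it sees only the independent uniform vector $w_{d_j}-z_j$.

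If $\cT$ is special, $G-\cT$ has two components, one of which is $\{c_i\}$. The phase-1 view is $(P_j)_{j\in I}$, and the only further quantity that affects phase~2 is $w_{c_i}+P_i$. This is uniform given the phase-1 view, whatever $w_{c_i}$ is.

In both cases the law of the whole view depends only on $(w_\cT,w_\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
(a) Given a word, build the pattern for each matroid in its list from (F2). By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the word is nontrivial exactly when one of these patterns has $R_Z^*\le2m+\rho$, and exactly when one of their regions contains the tuple of Lemma~\ref{lem:complete}. Either algorithm would thus solve the word problem.

(b) Take the generalized non-Fano matroid, given by the following vectors in $\mathbb Q^{p+1}$: the unit vectors $e_0,\dots,e_p$, their sum $\mathbf 1$, and the vectors $\mathbf 1-e_i$. Here $m=2p+3$ and $\rho=p+1$, so $K=9p+15$. Lemma~\ref{lem:complete} gives $R_Z^*\le2m+\rho$. By Lemma~\ref{lem:sound}, it suffices to check the standard fact that this matroid is not almost multilinear over $\F_q$.

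Suppose that subspaces $E_i$, $Q$ and $B_i$ represent $e_i$, $\mathbf 1$ and $\mathbf 1-e_i$ as in~\eqref{eq:approx}. Note that the vectors $\mathbf 1-e_i$ are independent over $\mathbb Q$. Shrink first the $E_i$, then the $B_i$, then $Q$, each by $O_p(\epsilon c)$ dimensions, so that the following hold exactly:
\begin{itemize}
\item the $E_i$ are independent;
\item $B_i\subseteq\sum_{j\ne i}E_j$, and the $B_i$ are independent;
\item $Q\subseteq E_i+B_i$ for every $i$, and $Q\cap E_0=0$.
\end{itemize}
For $v\in Q$, write $v=\xi_i+\beta_i$ with $\xi_i\in E_i$ and $\beta_i\in B_i$. Then $\xi_i$ is the $E_i$-component of $v$, so $\sum_i\beta_i=(p+1)v-v=0$. Hence every $\beta_i$ is zero, and $v\in Q\cap E_0=0$. This contradicts $\dim Q\ge(1-O_p(\epsilon))c$ for small $\epsilon$.
\end{proof}

\section{Conclusion}

The table summarizes how far the threshold theorem of~\cite{Sun} extends.

\begin{center}
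\begin{tabular}{ll}
\toprule
Pattern&Result\\
\midrule
Threshold $T\le K-2$, any helpers&Full capacity region (Thm.~\ref{thm:threshold})\\
Symmetric in the users&Exact $R^*(\cS)$ and $(R_X,R_Z)$ region (Thm.~\ref{thm:main})\\
A threshold for each group&Exact $(R_X,R_Z)$ region (Thm.~\ref{thm:groups})\\
Arbitrary&$(K-2)(\tau-1)/2\le R_Z^*\le(K-1)(\tau-1)$ (Thm.~\ref{thm:main})\\
Arbitrary, even without helpers&$R_Z^*\le R$ undecidable; linear schemes suboptimal (Thm.~\ref{thm:undec})\\
\bottomrule
\end{tabular}
\end{center}

Two questions remain open. For a general symmetric pattern we know the optimal randomness of each set of parties, but not the joint region of all the individual rates. Also, Theorem~\ref{thm:undec} does not exclude an algorithm that approximates $R_Z^*$ to any prescribed accuracy.

\end{document}
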